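\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Obb}{\mathbb{O}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nm}{Nm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Unbounded height]{Unbounded height\\ along $p$-adic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
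By Lagrange's theorem, real quadratic irrationals have eventually periodic continued fractions. Whether the same holds for the $p$-adic continued fractions introduced by Browkin in 1978 is a long-standing question. We prove that the answer is negative for every prime $p\ge7$, and that it remains negative for every other choice of a floor function with values in $\Zbb[1/p]$. For Browkin's algorithm the counterexamples are explicit; one of them is $(5+\sqrt{466})/21\in\Qbb_7$. As a byproduct we prove, for every squarefree $N\ge2$, the conjecture of Anselm and Weintraub that Lagrange's theorem fails for real continued fractions with numerator~$N$.

We read the $p$-adic orbit of a quadratic point at the real place. This splits the orbit into blocks of alternating sign, each beginning at a point of bounded Weil height. The signed count of these finitely many points does not depend on the floor function, and periodic orbits contribute zero to it. We construct classes of points for which the count is congruent to $2$ modulo~$4$.
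\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11J70; 11A55; 11G50.}

\maketitle

\section{Introduction}\label{intro}

A continued fraction algorithm on $\Qbb_p$ is obtained by fixing an integer part and iterating the associated Gauss map. One selects a representative in $\Zbb[1/p]$ for each coset of $p\Zbb_p$, writes $s(x)$ for the representative of the coset of~$x$, and sets $T(x)=1/(x-s(x))$. Following~\cite{CMT22}, we call $s$ a \newword{floor function}. The two classical choices are those of Ruban~\cite{ruban}, who takes representatives in the real interval $[0,p)$, and of Browkin~\cite{browkin1}, who takes them in $(-p/2,p/2)$. With Browkin's choice every rational number has a finite expansion, and it has been asked since~\cite{browkin1}, \cite{browkin2} whether the analogue of Lagrange's theorem holds as well.
\begin{itemize}
\item[(L)] Every element of $\Qbb_p$ of degree $2$ over $\Qbb$ has an eventually periodic expansion.
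\end{itemize}

For Ruban's algorithm (L) is false~\cite{ooto}, and periodicity can be decided effectively~\cite{CVZ}; see~\cite{deweger} for the earlier negative result on Schneider's algorithm. These proofs depend on the partial quotients being positive as real numbers. Browkin's partial quotients have both signs, and for them the known results concern the expansions that \emph{are} periodic: an analogue of Galois's theorem~\cite{bedocchi}, conditions for periodicity, and infinite families of examples~\cite{CMT23}. Computations suggest that (L) fails, but the question is recorded as open in the survey~\cite{romeo}, together with the problem of finding some $p$-adic algorithm that satisfies~(L). As far as we know, no quadratic irrational has been proved to have a nonperiodic Browkin expansion.

In this paper we show that \emph{for $p\ge7$ no floor function has property}~(L). More precisely, we prove in Theorem~\ref{main} that there are infinitely many real quadratic fields $K\subset\Qbb_p$ such that, for every floor function, the points of $K$ whose expansion is not eventually periodic are dense in~$\Qbb_p$. For Browkin's algorithm we exhibit such a point in each of these fields. The height tends to infinity along its orbit.

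Our argument resembles the method of Panti~\cite{panti}, who proves termination for Gauss maps over real quadratic fields. He runs the algorithm at one place of the field and examines the orbit at the other one. This lets him cut the orbit into blocks at whose ends the Weil height is under control, and Northcott's theorem concludes the argument. We also use blocks, with the real place of $\Qbb$ as the second place. The height need not decrease from one block to the next, but it is uniformly bounded where a block begins, and we use the resulting finite set for counting rather than for descent. Blocks carry alternating signs, so a periodic orbit has as many positive blocks as negative ones. If the finite set is unbalanced, some orbit through it cannot close up.

Several ingredients are classical. The finiteness of the set of complete quotients of negative norm goes back to Lagrange, and is used in~\cite{CVZ} and~\cite{CMT23} to prove periodicity. Signed counts of quadratic forms $ax^2+bxy+cy^2$ with $ac<0$ occur as intersection numbers of geodesics on modular curves; see~\cite{DPV}. Our parity argument is of the kind made popular by~\cite{zagier}, and Lemma~\ref{pell} is a variant of the criteria of Dirichlet and Scholz~\cite{scholz} for the negative Pell equation.

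The parity argument also applies to the real map $x\mapsto N/(x-\lfloor x\rfloor)$. Anselm and Weintraub~\cite{AW} conjectured that for $N\ge2$ some quadratic irrational has an infinite orbit under this map. The corresponding statement is known for certain related maps whose digits are all coprime to~$N$~\cite{KL}. In Theorem~\ref{numerator} we prove the conjecture for all squarefree~$N$.

We do not settle (L) for $p\le5$, nor do we decide whether it fails for square roots of integers or for imaginary quadratic points. The algorithms in~\cite{browkin2} and~\cite{MR} that alternate two different integer parts are not treated here.

In~\S\ref{floor} we recall the basic facts on reduced points. In~\S\ref{blocks} we introduce blocks and the index of a class, and obtain a criterion for nonperiodicity. In~\S\ref{norms} we construct the discriminants to which the criterion applies, and in~\S\ref{final} we prove the two theorems.

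\section{Floor functions and reduced points}\label{floor}

\begin{notation}
We let $p$ be an odd prime and $R=\Zbb[1/p]$. A \newword{quadratic point} is an element $\alpha\in\Qbb_p$ of degree $2$ over~$\Qbb$. Its conjugate is $\alpha'\in\Qbb_p$, and its norm is $\Nm(\alpha)=\alpha\alpha'\in\Qbb$. The \newword{polynomial of $\alpha$} is the polynomial $aX^2+bX+c$ that vanishes at $\alpha$ and has coprime integer coefficients, with $a>0$. The \newword{discriminant} of $\alpha$ is $b^2-4ac$. We write $\abs{\phantom{a}}_p$ for the $p$-adic absolute value and $\abs{\phantom{a}}$ for the real one.
\end{notation}

\begin{definition}
A \newword{floor function} is a map $s:\Qbb_p\to R$ such that:
\begin{itemize}
\item[(i)] $\abs{x-s(x)}_p<1$ for every $x$;
\item[(ii)] $s(x)=s(y)$ whenever $\abs{x-y}_p<1$.
\end{itemize}
It is \newword{odd} if $s(-x)=-s(x)$ for every $x$. Its Gauss map is $T(x)=1/(x-s(x))$, acting on $\Qbb_p\setminus\Qbb$. The \newword{expansion} of $x$ is the sequence of the digits $k_n=s(T^nx)$, for $n\ge0$. We say that $x$ is \newword{nonperiodic} if this sequence is not eventually periodic.
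\end{definition}

Browkin's floor function is odd, because $R\cap(-p/2,p/2)$ is symmetric about~$0$. For any $s$ we have $s(k_n)=k_n$, and $\abs{k_n}_p=\abs{T^nx}_p\ge p$ for $n\ge1$.

\begin{lemma}\label{coding}
If the expansions of $x$ and $y$ share the first $n+1$ digits, then $\abs{x-y}_p<p^{-2n}$. In particular, $x$ is nonperiodic if and only if its forward $T$-orbit is infinite.
\end{lemma}
\begin{proof}
If $s(x)=s(y)$, then $\abs{x-y}_p<1$ and
\[
\abs{Tx-Ty}_p=\abs{x-y}_p\abs{Tx}_p\abs{Ty}_p\ge p^2\abs{x-y}_p.
\]
The first statement follows by induction. Thus a point is determined by its expansion, which gives the second.
\end{proof}

A quadratic point $\alpha$ is \newword{reduced} if $\abs{\alpha}_p>1>\abs{\alpha'}_p$. Its \newword{dual} is $\alpha^*=-1/\alpha'$. Duality and negation are commuting involutions of the set of reduced points, and this set does not depend on~$s$. The next lemma is Galois's argument; for Browkin's algorithm see~\cite{bedocchi}.

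\begin{lemma}\label{galois}
The map $T$ permutes the reduced points, and $(T^n\alpha)^*=T^{-n}(\alpha^*)$ for every reduced $\alpha$ and every $n\in\Zbb$. Hence a reduced point either lies on a cycle of $T$ or is nonperiodic.
\end{lemma}
\begin{proof}
Let $\alpha$ be reduced, $k=s(\alpha)$, and $\beta=T\alpha$. Then $\abs{\beta}_p>1$ and $\abs{\beta'}_p=\abs{\alpha'-k}_p^{-1}=\abs{k}_p^{-1}<1$, so $\beta$ is reduced. Since $\beta^*=k-\alpha'$, we have $s(\beta^*)=k$ and $T(\beta^*)=-1/\alpha'=\alpha^*$. Therefore $\alpha\mapsto(T\alpha)^*$ is an involution of the set of reduced points. It follows that $T$ is a bijection of this set, conjugate to its inverse by duality. The last statement follows from Lemma~\ref{coding}.
\end{proof}

Let $G$ be the group of matrices $A=\mat{u}{v}{w}{z}$ with entries in $R$ and determinant $\pm1$, acting by $A\cdot x=(ux+v)/(wx+z)$. A \newword{class} is the $G$-orbit of a reduced point. Since
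\begin{equation}\label{step}
x=\begin{pmatrix}s(x)&1\\1&0\end{pmatrix}\cdot Tx,
\end{equation}
the map $T$ permutes the reduced points of each class.

\begin{lemma}\label{disc}
If $aX^2+bX+c$ is the polynomial of a reduced point, then $p$ divides $a$ and $c$, but not~$b$. All reduced points of a class have the same discriminant, which we call the discriminant of the class.
\end{lemma}
\begin{proof}
We have $\abs{b}_p=\abs{a}_p\abs{\alpha}_p>\abs{a}_p$ and $\abs{c}_p=\abs{b}_p\abs{\alpha'}_p<\abs{b}_p$. This proves the first statement, and shows that the discriminant of a reduced point is prime to~$p$.

Let $\alpha=A\cdot\beta$, with $A\in G$ and $\alpha,\beta$ reduced, and let $f,g$ be the binary forms obtained by homogenizing the polynomials of $\alpha,\beta$. The form $f\circ A$ vanishes at $(\beta,1)$, and its coefficients generate the unit ideal of $R$; hence $f\circ A=\pm p^eg$ for some $e\in\Zbb$. As $f\circ A$ has the same discriminant as $f$, we get $e=0$.
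\end{proof}

\section{Blocks and the index}\label{blocks}

The absolute Weil height of a quadratic point with polynomial $aX^2+bX+c$ is given by
\[
H(\alpha)^2=a\max(1,\abs{\alpha_1})\max(1,\abs{\alpha_2}),
\]
where $\alpha_1,\alpha_2$ are the complex roots. By Northcott's theorem there are finitely many quadratic points of bounded height; see~\cite[\S1.6]{BG}. Thus a quadratic point is nonperiodic precisely when the height tends to infinity along its orbit.

\begin{definition}
A \newword{turning point} is a reduced point of negative norm. In other words, it is a reduced point whose polynomial has two real roots of opposite signs.
\end{definition}

\begin{lemma}\label{height}
A turning point of discriminant $D$ has height at most $\sqrt D$. Hence every class contains finitely many turning points.
\end{lemma}
\begin{proof}
Since $ac<0$, we have $D=b^2+4\abs{ac}$. Therefore $a,\abs{c}\le D$ and $\abs{a\alpha_i}\le(\abs b+\sqrt D)/2\le D$. The number $H(\alpha)^2$ is the largest of $a,\abs{a\alpha_1},\abs{a\alpha_2},\abs{c}$. The second statement now follows from Lemma~\ref{disc}.
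\end{proof}

We now attach signs to the points of a class.

\begin{definition}
An \newword{orientation} of the class $\Ccal$ is a function $\varepsilon:\Ccal\to\{\pm1\}$ such that
\begin{equation}\label{sign}
\varepsilon(A\cdot\alpha)=\varepsilon(\alpha)\sgn\Nm(w\alpha+z)
\end{equation}
for every $\alpha\in\Ccal$ and every $A=\mat{u}{v}{w}{z}\in G$. Given an orientation, the \newword{index} of a subset $\Scal$ of $\Ccal$ is the finite sum
\[
\ind(\Scal)=\sum_{\alpha\in\Scal\text{ turning}}\varepsilon(\alpha).
\]
\end{definition}

The quotient of two orientations is $G$-invariant, so an orientation is unique up to a global sign. Note that no floor function is involved in the definition.

\begin{lemma}\label{orient}
Let $\Ccal$ be a class of discriminant $D$. If the equation $x^2+4=Dy^2$ has no solution in $R$, then $\Ccal$ has an orientation.
\end{lemma}
\begin{proof}
Fix a reduced $\alpha\in\Ccal$, with polynomial $aX^2+bX+c$. The function $j(A,x)=wx+z$ satisfies $j(AB,x)=j(A,B\cdot x)j(B,x)$. Hence the formula $\varepsilon(A\cdot\alpha)=\sgn\Nm j(A,\alpha)$ defines an orientation, provided that $\Nm j(A,\alpha)>0$ whenever $A$ fixes~$\alpha$.

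For such an $A$, the number $j(A,\alpha)$ and its conjugate are the eigenvalues of $A$ on the vectors $(\alpha,1)$ and $(\alpha',1)$, so $\Nm j(A,\alpha)=\det A$. Moreover, $\alpha$ is a root of $wX^2+(z-u)X-v$, whence $(w,z-u,-v)=y(a,b,c)$ for some $y\in R$. Taking discriminants gives $(u+z)^2-4\det A=Dy^2$, and our hypothesis excludes $\det A=-1$.
\end{proof}

\begin{theorem}\label{index}
Let $\Ccal$ be an oriented class and let $s$ be any floor function. Every two-sided $T$-orbit of reduced points of $\Ccal$ has index $0$, $1$, or $-1$, and every finite one has index~$0$. Consequently, at least $\abs{\ind(\Ccal)}$ turning points of $\Ccal$ are nonperiodic.
\end{theorem}
\begin{proof}
By~\eqref{step} and~\eqref{sign} we have
\[
\varepsilon(\alpha)=\varepsilon(T\alpha)\sgn\Nm(T\alpha).
\]
Split a two-sided orbit into \newword{blocks}, namely maximal runs of consecutive points on which $\varepsilon$ is constant. The above identity says that a new block begins exactly at each turning point. Hence the turning points met along an orbit have alternating signs. On a cycle their signs add up to~$0$. An infinite orbit meets finitely many turning points, each of them once, and their signs add up to $0$ or~$\pm1$.

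By Lemma~\ref{galois} the orbits partition the reduced points of $\Ccal$. So at least $\abs{\ind(\Ccal)}$ orbits have nonzero index. Each of them is infinite and contains a turning point, which is nonperiodic by the same lemma.
\end{proof}

We need a way of showing that the index is nonzero without listing the turning points. A reduced point is its own dual if and only if it has norm $-1$, and these points determine the index modulo~$4$.

\begin{theorem}\label{parity}
Assume that the oriented class $\Ccal$ contains exactly two reduced points of norm $-1$, say $\alpha$ and $-\alpha$. Then:
\begin{enumerate}
\item for every floor function, at least two turning points of $\Ccal$ are nonperiodic;
\item for every odd floor function, $\alpha$ is nonperiodic.
\end{enumerate}
\end{theorem}
\begin{proof}
For every $\beta\in\Ccal$, formula~\eqref{sign} gives
\[
\varepsilon(-\beta)=\varepsilon(\beta),\qquad
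\varepsilon(-1/\beta)=\varepsilon(\beta)\sgn\Nm(\beta).
\]
Since $\alpha'=-1/\alpha\in\Ccal$, the class is stable under conjugation, and hence under duality. The function $\beta\mapsto\varepsilon(\beta')$ is again an orientation, and at $\alpha$ it has value $\varepsilon(-1/\alpha)=-\varepsilon(\alpha)$. Thus $\varepsilon(\beta')=-\varepsilon(\beta)$ for all $\beta\in\Ccal$. If $\beta$ is a turning point, then so are $-\beta$ and $\beta^*$, and
\[
\varepsilon(\beta^*)=\varepsilon(\beta')\sgn\Nm(\beta')=\varepsilon(\beta).
\]

\paragraph{\emph{Claim}} If a set $\Scal$ of reduced points of $\Ccal$ contains $\alpha$ and is stable under negation and duality, then $\ind(\Scal)\equiv2\pmod4$.

\paragraph{\emph{Proof of Claim}} The turning points in $\Scal$ are partitioned into the sets $\{\beta,-\beta,\beta^*,-\beta^*\}$, and $\varepsilon$ is constant on each of these. We never have $\beta=-\beta$, nor $\beta=-\beta^*$, since the latter means $\Nm(\beta)=1$. We have $\beta=\beta^*$ only for $\beta=\pm\alpha$. So one of the sets has two elements, and all the others have four. \qed

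\smallskip
Applying the Claim to the set of all reduced points of $\Ccal$ we get $\abs{\ind(\Ccal)}\ge2$, and (1) follows from Theorem~\ref{index}.

Let now $s$ be odd, so that $T$ commutes with negation, and let $\Scal=\{\pm T^n\alpha:n\in\Zbb\}$. This is a union of $T$-orbits, and it is stable under duality because $(T^n\alpha)^*=T^{-n}\alpha$. If $\alpha$ were on a cycle, then $\Scal$ would be a union of cycles and would have index~$0$, contradicting the Claim. This proves~(2).
\end{proof}

\section{A norm equation}\label{norms}

In order to apply Lemma~\ref{orient} to the class of a point of norm $-1$, we must show that a norm equation has no solution in $R$, although it has solutions in~$\Qbb$. We treat a slightly more general equation, which will serve for both of our applications.

\begin{definition}\label{obstructed}
Let $q\ge1$ be squarefree and let $M$ be a positive multiple of~$2q$. A squarefree integer $\Delta>1$ is \newword{$(q,M)$-obstructed} if:
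\begin{itemize}
\item[(i)] every prime factor of $\Delta$ is the norm of an element of $\Zbb[\sqrt{-q}]$;
\item[(ii)] $\Delta$ has a prime factor $\ell\nmid M$ such that $-1$ and all prime factors of $M$ are squares modulo $\ell$, while $Q$ is a nonsquare modulo $\ell$ for every integer solution of $P^2+qQ^2=\Delta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{pell}
If $\Delta$ is $(q,M)$-obstructed, then the equation $X^2+qZ^2=\Delta Y^2$ has no solution with $X,Y\in\Zbb[1/M]$ and $Z\in\Zbb[1/M]^\times$.
\end{lemma}
\begin{proof}
Let $F=\Qbb(\sqrt{-q})$. The ring $\Obb_M=\Zbb[1/M][\sqrt{-q}]$ is a localization of the ring of integers of $F$. It is thus a Dedekind domain, and none of its primes is ramified over~$\Qbb$. Suppose that a solution exists, and let $\xi=X+Z\sqrt{-q}$. As $\xi-\bar\xi=2Z\sqrt{-q}$ is a unit, $\xi$ and $\bar\xi$ are coprime.

Write each prime factor of $\Delta$ as $\lambda\bar\lambda$, with $\lambda\in\Zbb[\sqrt{-q}]$. In $\Obb_M$ the element $\lambda$ is either a unit or a prime, and it divides $\xi\bar\xi$. Exchanging $\lambda$ with $\bar\lambda$ if necessary, we may assume that it divides~$\xi$. The product $\delta=P+Q\sqrt{-q}$ of these elements has norm $\Delta$ and divides~$\xi$.

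The quotient $\kappa=\xi/\delta$ is coprime to $\bar\kappa$ and satisfies $\kappa\bar\kappa=Y^2\neq0$, so it generates the square of an ideal. Choose the sign of $Y$ so that $\kappa+Y\neq0$. Then
\[
(\kappa+Y)^2=r\kappa,\qquad\text{where } r=\kappa+\bar\kappa+2Y\in\Qbb^\times.
\]
Hence $r$ also generates the square of an ideal, and so it has even valuation at every rational prime not dividing~$M$. It follows that $\kappa=u\eta^2$, with $u\in\Zbb[1/M]^\times$ and $\eta\in F$.

Let $\lambda$ be the factor of $\delta$ of norm $\ell$, and reduce modulo $\bar\lambda$; the residue field is $\Zbb/\ell\Zbb$. Both $\bar\xi$ and $\bar\delta$ reduce to~$0$, so that $\xi\equiv2Z\sqrt{-q}$ and $\delta\equiv2Q\sqrt{-q}$. Therefore $Z\equiv Q\kappa$, and in particular $\kappa$ and $\eta$ are units at $\bar\lambda$. Since $Z$ and $u$ are nonzero squares modulo~$\ell$, so is~$Q$. This contradicts Definition~\ref{obstructed}(ii).
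\end{proof}

We shall use the following form of Hecke's theorem on primes in sectors~\cite{hecke}. Let $\Obb\subset\Cbb$ be the ring of integers of an imaginary quadratic field, let $m\ge1$ be an integer, let $\gamma\in\Obb$ be coprime to $m$, and let $\Sigma$ be a nonempty open sector with vertex~$0$. Then there are infinitely many $\lambda\in\Obb\cap\Sigma$ of prime norm such that $\lambda\equiv\gamma\pmod{m\Obb}$.

\begin{lemma}\label{supply}
Let $q,M$ be as in Definition~\ref{obstructed} and let $\Sigma$ be a sector as above. Let $\gamma_1,\gamma_2\in\Zbb[\sqrt{-q}]$ be coprime to $M$ and congruent to $1$ modulo~$8$. Assume that $\gamma_1\bar\gamma_1$ is a square modulo every odd prime factor of~$M$. Then there are infinitely many $(q,M)$-obstructed integers $\Delta$ with the following property. For some $\lambda,\mu\in\Zbb[\sqrt{-q}]\cap\Sigma$, congruent to $\gamma_1,\gamma_2$ modulo $8M$, the elements of $\Zbb[\sqrt{-q}]$ of norm $\Delta$ are $\lambda\mu$, $\lambda\bar\mu$, and their conjugates, up to units of $\Zbb[\sqrt{-q}]$.
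\end{lemma}
\begin{proof}
Congruences are taken in the ring of integers $\Obb$ of $\Qbb(\sqrt{-q})$; note that $1+2\Obb\subset\Zbb[\sqrt{-q}]$. Choose $\lambda=r+t\sqrt{-q}\in\Sigma$, of prime norm $\ell$, with $\lambda\equiv\gamma_1\pmod{8M}$. Then $\ell\nmid M$ and $\ell\equiv1\pmod8$. By quadratic reciprocity, $-1$ and all prime factors of $M$ are squares modulo~$\ell$. As $\ell\nmid t$, there is an integer $n$ such that $tn$ is a nonsquare modulo~$\ell$. There are infinitely many $\mu\in\Sigma$, of prime norm $\ell'\neq\ell$, such that
\[
\mu\equiv\gamma_2\pmod{8M},\qquad\mu\equiv n\pmod\ell.
\]

Let $\Delta=\ell\ell'$. By unique factorization of ideals, the elements of $\Obb$ of norm $\Delta$ are the four listed ones, up to units of~$\Obb$. These units lie in $\Zbb[\sqrt{-q}]$ unless $q=3$. If $q=3$, the product of an element of $1+2\Obb$ with a unit other than $\pm1$ lies outside $\Zbb+2\Obb=\Zbb[\sqrt{-3}]$. This proves the last assertion.

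Modulo $\ell$, the coefficient of $\sqrt{-q}$ in an element of $\Zbb[\sqrt{-q}]$ of norm $\Delta$ is therefore $\pm tn$ or, when $q=1$, possibly $\pm rn$. In the latter case $r/t$ is a square root of $-1$ modulo $\ell$, and hence a square, because $\ell\equiv1\pmod8$. So the coefficient is always a nonsquare, and $\Delta$ is obstructed.
\end{proof}

\section{Nonperiodic expansions}\label{final}

\subsection{The $p$-adic case}
We can now state precisely the result announced in~\S\ref{intro}.

\begin{theorem}\label{main}
Let $p\ge7$ be a prime. There are infinitely many $(1,2p)$-obstructed integers $\Delta$ having exactly one representation $\Delta=P^2+Q^2$ in which $P,Q>0$ and $Q$ is an odd multiple of~$p$. For any such $\Delta$, let
\[
\alpha=\frac{P+\sqrt\Delta}{Q}\in\Qbb_p,\qquad\text{where }\sqrt\Delta\equiv P\pmod p.
\]
Then:
\begin{enumerate}
\item for every odd floor function, and in particular for Browkin's, $\alpha$ is nonperiodic;
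\item for every floor function, at least two of the finitely many turning points in the class of $\alpha$ are nonperiodic;
\item for every floor function, the nonperiodic points of $\Qbb(\sqrt\Delta)$ are dense in~$\Qbb_p$.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Lemma~\ref{supply} with $q=1$, $M=2p$, an arbitrary sector, and Gaussian integers $\gamma_1,\gamma_2\equiv1\pmod8$ such that
\[
\gamma_1\equiv3+4i,\qquad\gamma_2\equiv4+3i\pmod p.
\]
Both have norm congruent to $25$, which is a nonzero square modulo~$p$. We obtain infinitely many obstructed $\Delta$, for which the positive odd values of $Q$ in $\Delta=P^2+Q^2$ are the absolute values of the real parts of $\lambda\mu$ and $\lambda\bar\mu$. Modulo $p$ we have
\[
\lambda\mu\equiv25i,\qquad\lambda\bar\mu\equiv24+7i.
\]
Since $p\nmid24$, exactly one of these two values is a multiple of~$p$. This proves the first assertion.

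Let now $\Delta,P,Q$ be as in the statement. As $\Delta$ is squarefree, $P$ and $Q$ are coprime. Thus $p\nmid P$, and the required square root exists by Hensel's lemma. The polynomial of $\alpha$ is $QX^2-2PX-Q$. We have $\Nm(\alpha)=-1$ and $\abs{\alpha}_p=\abs{Q}_p^{-1}>1$, so $\alpha$ is reduced, and its class $\Ccal$ has discriminant~$4\Delta$.

A solution in $R$ of $x^2+4=4\Delta y^2$ would contradict Lemma~\ref{pell}, with $(X,Y,Z)=(x,2y,2)$. By Lemma~\ref{orient}, the class $\Ccal$ has an orientation.

Let $\beta\in\Ccal$ be reduced of norm $-1$, with polynomial $aX^2+bX-a$. By Lemma~\ref{disc} we have $b^2+4a^2=4\Delta$, $p\mid a$, and $b\neq0$. Thus $b$ is even, and $a$ is odd because it is coprime to~$b$. Our hypothesis yields $a=Q$ and $b=\pm2P$. Each of the two resulting polynomials has one reduced root, so $\beta=\pm\alpha$. Statements (1) and (2) now follow from Theorem~\ref{parity}.

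Finally, let $\beta\in\Ccal$ be a nonperiodic reduced point, and let $x\in\Qbb_p\setminus\Qbb$ have digits $k_0,k_1,\ldots$. Define $y_{n+1}=\beta$ and $y_j=k_j+1/y_{j+1}$, for $j=n,\ldots,0$. By descending induction, $\abs{y_{j+1}}_p>1$ and $s(y_j)=k_j$. Hence $y_0\in\Qbb(\sqrt\Delta)$ satisfies $T^{n+1}y_0=\beta$ and is nonperiodic, and $\abs{x-y_0}_p<p^{-2n}$ by Lemma~\ref{coding}. This proves~(3).
\end{proof}

\begin{example}
Let $p=7$ and $\Delta=466=2\cdot233$. Up to order and signs, the only representation of $\Delta$ as a sum of two squares is $5^2+21^2$. Modulo $\ell=233$ the numbers $-1,2,7$ are squares, while $5$ and $21$ are not. Hence $\Delta$ is $(1,14)$-obstructed, and the Browkin expansion
\[
\alpha=\frac{5+\sqrt{466}}{21}=\Bigl[-\frac{13}7,\,-\frac17,\,\frac27,\,-\frac{18}7,\,\ldots\Bigr]
\]
is not eventually periodic.

Here we can list the turning points of the class. The polynomial $aX^2+bX+c$ of such a point satisfies $(b/2)^2+\abs{ac}=466$, with $7$ dividing $a$ and~$c$. This forces $b=\pm10$ and $a\in\{7,21,63\}$. By the proof of Lemma~\ref{disc}, one of $\pm a$ is a value on $R^2$ of the form $f=21X^2-10XY-21Y^2$. Since $21f=(21X-5Y)^2-466Y^2$, the number $21a$ is a square modulo $233$, and so $a=21$. The only turning points are therefore $\alpha$ and $-\alpha$, and they have the same sign. By Theorem~\ref{index}, this particular $\alpha$ is nonperiodic for \emph{every} floor function on~$\Qbb_7$.
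\end{example}

\begin{example}
Let $p=13$ and $\Delta=17\cdot101=14^2+39^2=6^2+41^2$. Modulo $\ell=17$ the numbers $-1,2,13$ are squares, while $6,14,39,41$ are not. Hence $(14+\sqrt{1717})/39\in\Qbb_{13}$ is nonperiodic for Browkin's algorithm.
\end{example}

\subsection{The case of numerator $N$}
Fix $N\ge2$. From now on points are real, and $T$ denotes the map $T(x)=N/(x-\lfloor x\rfloor)$. The digits $k_n=\lfloor T^nx\rfloor$ of an irrational $x$ give the expansion $x=k_0+N/(k_1+N/(k_2+\cdots))$, called the \newword{best expansion} in~\cite{AW}. If $\lfloor x\rfloor=\lfloor y\rfloor$, then $\abs{Tx-Ty}\ge N\abs{x-y}$. As in Lemma~\ref{coding}, the expansion is eventually periodic if and only if the orbit is finite.

Following~\cite{AW}, we now call a real quadratic irrational $\alpha$ \newword{reduced} if $\alpha>N$ and $-1<\alpha'<0$. Its dual $\alpha^*=-N/\alpha'$ is reduced as well. Let $k=\lfloor\alpha\rfloor\ge N$ and $\beta=T\alpha$. Then $\beta>N$ and $\beta'=N/(\alpha'-k)\in(-1,0)$, so $\beta$ is reduced. Moreover $\beta^*=k-\alpha'$ has integer part $k$, whence $T(\beta^*)=\alpha^*$. Thus Lemma~\ref{galois} holds in this setting, with the same proof.

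\begin{theorem}\label{numerator}
Let $N\ge2$ be squarefree. There are infinitely many $(N,2N)$-obstructed integers $\Delta$ having exactly one representation $\Delta=P^2+NQ^2$ in which $Q>0$ and $2P>(N-1)Q$. For any such $\Delta$, the best expansion of $\alpha=(P+\sqrt\Delta)/Q$ is not eventually periodic.
\end{theorem}
\begin{proof}
The two inequalities say that the argument of $P+Q\sqrt{-N}$ lies in $(0,\theta)$, where $\theta=\arctan\bigl(2\sqrt N/(N-1)\bigr)<\pi/2$. We apply Lemma~\ref{supply} with $q=N$, $M=2N$, $\gamma_1=\gamma_2=1$, and a narrow sector around the ray of argument $\pi/4$. The elements of norm $\Delta$ are $\pm\lambda\mu$, $\pm\lambda\bar\mu$, and their conjugates. Four of them are close in argument to the imaginary axis. The other four are close to the real axis, but not on it, since $\Delta$ is not a square. If the sector is narrow enough, exactly one of the eight has argument in $(0,\theta)$. This proves the first assertion.

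For integers $P_1$ and $Q_1>0$, the positive root of $Q_1X^2-2P_1X-NQ_1$ exceeds $N$ if and only if $2P_1>(N-1)Q_1$, and in this case the other root lies in $(-1,0)$. Hence $\alpha$ is reduced, and $\alpha^*=\alpha$ because $\Nm(\alpha)=-N$. Suppose that its expansion is eventually periodic. Then $\alpha$ lies on a cycle, say of exact length~$m$. For $n\ge0$ we have $\alpha=A_n\cdot T^n\alpha$, where
\[
A_n=\begin{pmatrix}k_0&N\\1&0\end{pmatrix}\cdots\begin{pmatrix}k_{n-1}&N\\1&0\end{pmatrix},\qquad\det A_n=(-N)^n.
\]

Assume that $m$ is odd. Since $A_m=\mat{u}{v}{w}{z}$ fixes $\alpha$, we have $(w,z-u,-v)=y(Q,-2P,-NQ)$ for some rational~$y$. As $P$ and $Q$ are coprime, $2y$ is an integer. Taking discriminants gives
\[
(u+z)^2+N\bigl(2N^{(m-1)/2}\bigr)^2=\Delta(2y)^2,
\]
which contradicts Lemma~\ref{pell}.

Assume that $m=2n$, and let $\beta=T^n\alpha$. Then $\beta\neq\alpha$ and $\beta^*=T^{-n}\alpha=\beta$, so $\Nm(\beta)=-N$. Let $f=QX^2-2PXY-NQY^2$. The form $N^{-n}f\circ A_n$ vanishes at $(\beta,1)$ and has discriminant $4\Delta$. Up to sign it is therefore $Q_1X^2-2P_1XY-NQ_1Y^2$, where
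\[
P_1,Q_1\in\Zbb[1/N],\qquad Q_1>0,\qquad P_1^2+NQ_1^2=\Delta.
\]
At a prime dividing $N$ the summands $P_1^2$ and $NQ_1^2$ have different valuations, because $N$ is squarefree. Both valuations are then nonnegative, and so $P_1,Q_1\in\Zbb$. Since $\beta$ is reduced, we have $2P_1>(N-1)Q_1$. Our hypothesis gives $(P_1,Q_1)=(P,Q)$, that is, $\beta=\alpha$. This is again a contradiction.
\end{proof}

\begin{example}
Let $N=2$ and $\Delta=34$. Both $2$ and $17$ are norms from $\Zbb[\sqrt{-2}]$, and up to signs the only representation of $\Delta$ is $4^2+2\cdot3^2$. Modulo $17$ the numbers $-1$ and $2$ are squares, while $3$ is not. Hence the best expansion of $(4+\sqrt{34})/3$, whose digits begin with $3,7,9,30,2,7,3,2,8$, is not eventually periodic.
\end{example}

\end{document}
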